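\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{alem}{Lemma}[section]
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\Q}}\newcommand{\Fpb}{\overline{\F}_p}
\newcommand{\cO}{\mathcal O}\newcommand{\cG}{\mathcal G}\newcommand{\cT}{\mathcal T}
\newcommand{\Sh}{\mathrm{Sh}}\newcommand{\sS}{\mathscr S}\newcommand{\MM}{\mathbb M}
\newcommand{\tA}{\widetilde A}\newcommand{\vol}{\mathrm{vol}}\newcommand{\spz}{\mathrm{sp}}
\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\Res}{\mathrm{Res}}\newcommand{\End}{\mathrm{End}}

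\begin{document}

\title{Special points with prescribed $F$-crystal and field of definition on Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D.~U.~Lee proved that every Newton stratum in the good reduction of a Shimura variety of Hodge type contains the reduction of a special point, defined over some unramified extension of $\Q_p$. We show that the degree of this extension can be bounded independently of $p$, and that the point can be placed in any Ekedahl--Oort stratum and any connected component. When $n$ exceeds a constant depending only on the group and $q=p^n$ is large, we determine exactly which $\Q$-non-basic central leaves contain reductions of special points rational over $\Q_q$. Such a leaf $C$ contains $\gg q^{\dim C}$ of these reductions, uniformly in $p$. The construction works for every Shimura datum. We also compute the $F$-crystal of an arbitrary special point.
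\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mathcal A_g$ be the moduli space of principally polarized abelian varieties of dimension $g$. Every symmetric Newton polygon occurs on $\mathcal A_g\otimes\Fpb$, and it occurs for the reduction of an abelian variety with complex multiplication (CM). One can ask for more in two ways. One can prescribe the $p$-divisible group itself instead of its isogeny class, and one can prescribe the $p$-adic field over which the CM abelian variety is defined. This article treats both questions for general Shimura varieties.

Fix a Shimura datum $(G,X)$ with reflex field $E$, and a sufficiently small compact open subgroup $K\subset G(\A_f)$. We call a prime $p$ \emph{good} if $K=K_pK^p$ with $K_p=\cG(\Z_p)$ for a reductive model $\cG$ of $G_{\Q_p}$. Choose $\iota_p:\Qb\to\Qb_p$, inducing a prime $\wp$ of $E$. For $q=p^n$, let $\Q_q$ be the unramified extension of $\Q_p$ of degree $n$. If $(G,X)$ is of Hodge type and $p$ is odd and good, $\Sh_K$ has a smooth canonical model $\sS_K$ at $\wp$. Each point of $\sS_K(\Fpb)$ has an $F$-crystal with $G$-structure. Fixing this crystal defines a \emph{central leaf}. Fixing it up to isogeny defines a \emph{Newton stratum}, and fixing its truncation of level one defines an \emph{Ekedahl--Oort stratum}.

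Lee \cite[Thm.~4.3.1]{Lee} proved that every expected Newton stratum contains the reduction of a special point defined over an unramified extension of $\Q_p$. Kisin, Madapusi Pera and Shin \cite{KMPS} constructed special points in all Newton strata when $G_{\Q_p}$ is quasi-split. Non-emptiness was extended to many parahoric levels by Zhou \cite{Zhou}, and to all central leaves of hyperspecial canonical models, including exceptional ones at large primes, by Madapusi and Youcis \cite{MY}. In the opposite direction, Kisin, Lam, Shankar and Srinivasan \cite{KLSS} showed that only finitely many central leaves of $\mathcal A_g$ contain reductions of CM points.

These constructions do not control the field of definition. In Lee's construction its degree is governed by the order of an element in a class group of the torus. The torus has to vary with $p$, because finitely many special points all have ordinary reduction at the primes that split all their tori. Our first result bounds the degree.

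Call a cocharacter $\mu$ in the Hodge conjugacy class \emph{toral} if it factors through a maximal torus of $\cG$ defined over $\Z_p$. The \emph{type} of a special point is its Hodge cocharacter, regarded at $p$ up to $K_p$-conjugacy (see \ref{ss:types}).

\begin{mainthm}\label{thmA}
Let $(G,X)$ be any Shimura datum. There is an integer $N=N(G,X,K)$ such that, for every good prime $p$, every $\iota_p$ and every toral $\mu$, each geometric connected component of $\Sh_K$ contains a special point of type $\mu$ that is rational over $\Q_{p^N}$.

In particular, suppose that $(G,X)$ is of Hodge type and $p$ is odd. Then every Newton stratum and every Ekedahl--Oort stratum contains, on each connected component, an $\F_{p^N}$-point which lifts to a special point in $\sS_K(W(\F_{p^N}))$.
\end{mainthm}

Next we determine which degrees and which leaves occur. A toral $\mu$ defines the leaf $C_\mu$ with $F$-crystal $\sigma(\mu)(p)^{-1}$. We call these leaves \emph{standard}. The degree of the field of definition of $\mu$ depends only on $C_\mu$ (Lemma \ref{lem:standard}), and we call it the \emph{period} of the leaf. Following \cite{KS}, a leaf is \emph{$\Q$-non-basic} if its Newton point is non-trivial in every $\Q$-simple factor of $G^{\rm ad}$.

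\begin{mainthm}\label{thmB}
Let $(G,X)$ be of Hodge type. There is a constant $n_0$ depending only on $G$, and there are constants $q_0,c>0$ depending only on $(G,X,K)$, with the following property. Let $p$ be an odd good prime and $q=p^n$, with $n\ge n_0$, $q\ge q_0$ and $E_\wp\subset\Q_q$. Let $Z$ be a geometric connected component of $\Sh_K$ and $C$ a $\Q$-non-basic central leaf. The following are equivalent:
\begin{itemize}
\item[(i)] $Z$ contains a $\Q_q$-rational special point whose reduction lies in $C$;
\item[(ii)] $Z$ is defined over $\Q_q$, and $C$ is standard with period dividing $n$.
\end{itemize}
When they hold, at least $c\,q^{\dim C}$ points of $C(\F_q)$ are reductions of $\Q_q$-rational special points of $Z$.
\end{mainthm}

The implication (i)$\Rightarrow$(ii) holds for all leaves and all $q$. The exponent $\dim C$ cannot be increased. The converse implication needs the non-basic hypothesis: the curve $Y_1(\ell)$ is geometrically connected, but it can have a supersingular $\F_q$-point only if $q^{12}\equiv1\pmod\ell$. For fixed $p$ and $n\to\infty$, the points of a leaf can be counted with the Lang--Weil estimate and the irreducibility theorems of \cite{KS,vHX}. The new features here are the uniformity in $p$, the special lifts, and the fact that Theorem \ref{thmA} needs no integral model.

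Lee's theorem also gives the isocrystal of every Hecke translate $[h,g]$ of his special point. These translates are usually ramified at $p$. Our last result gives their $F$-crystals, and those of all other special points. Let $T\subset G_{\Q_p}$ be a maximal torus and $\mu\in X_*(T)$ a cocharacter in the Hodge class. Let $F$ be its field of definition, $f$ the residue degree of $F$, and $r:\Res_{F/\Q_p}\mathbb G_m\to T$ the reflex norm. In Section \ref{sec:crystal} we recall a Lubin--Tate period $\omega$ and a specialization map $\spz$, and define an explicit element $b\in T(L)$, where $L=W(\Fpb)[1/p]$. We also define an operator $N_\mu$, which modifies a lattice along the reduction of the Hodge filtration.

\begin{mainthm}\label{thmC}
Let $(G,X)$ be of Hodge type and $p$ an odd good prime. The $F$-crystals of reductions of special points are exactly the classes of
\[ y^{-1}b\,\sigma(y),\qquad y=\spz(r(\omega)g), \]
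for $(T,\mu)$ as above and $g\in G(\Q_p)$. If $F$ is unramified or $[F:\Q_p]<p-1$, then
\[ y=(b^{-1}\sigma N_\mu)^{jf}(g)\qquad\text{for all large }j. \]
\end{mainthm}

The last formula covers all the points in Lee's theorem. It covers every special point once $p>1+|\Omega|\,[E:\Q]$, where $\Omega$ is the absolute Weyl group.

The proof of Theorems \ref{thmA} and \ref{thmB} reverses the order of Lee's construction. We first find a candidate $\gamma\in G(\Q)$ for the Frobenius, and take its centralizer as the torus. To find $\gamma$ we use effective equidistribution of Hecke points, in the manner of Clozel, Oh and Ullmo \cite{COU}. The spectral gap is uniform in $p$, and this is why the degree is bounded. The fixed point of $\gamma$ in $X$ is special, but its type at $p$ may be wrong. We correct the type by a Galois conjugation, after making the torus generic as in Prasad--Rapinchuk \cite{PR}.

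Theorem \ref{thmC} rests on the known Breuil--Kisin module of a Lubin--Tate group \cite{AGHMP}. Ito \cite{Ito} used that module to study reductions of CM K3 surfaces. The operator $N_\mu$ is a form of the one with which Laffaille \cite{Laf} constructs strongly divisible lattices.

One would like Theorem \ref{thmB} with $n_0=1$. We have neither proved nor disproved this. Our method loses a fixed power of $p$ in imposing the torus at $p$, and it gains only a small power of $q$.

Section 2 treats standard leaves and recalls the reciprocity law. Section 3 computes the $F$-crystal of a special point. Section 4 constructs special points over a given unramified field, and Section 5 deduces the three theorems. Two local lemmas are proved in the appendix.

\medskip\noindent\textbf{Notations.}
We write $\sigma$ for the Frobenius of $L$ and $\cO_L$ for its ring of integers, and we normalize $|p|=p^{-1}$. For a smooth group scheme $\mathcal H$ over $\Z_p$, $\mathcal H(m)$ is the kernel of $\mathcal H(\Z_p)\to\mathcal H(\Z/p^m)$. The map $G^{\rm sc}\to G$ is omitted from the notation, and ${}^ax=axa^{-1}$. The group $G(\Q)_+$ consists of the rational points mapping to $G^{\rm ad}(\R)^+$, and $X^+$ is a fixed component of $X$. ``Sufficiently small'' means that, for some prime $\ell_0\ge3$, $K$ acts trivially on a lattice modulo $\ell_0$ in a faithful representation. In the Hodge type case we take the symplectic representation.

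\section{Standard leaves and special points}

\subsection{$F$-crystals with $G$-structure}

Let $\{\mu\}$ be the conjugacy class of the cocharacters $\iota_p(\mu_h)$, $h\in X$. Suppose that $(G,X)$ is of Hodge type and $p$ is odd and good. Let $V$ be the symplectic representation, on which $\mu_h$ has weights $0$ and $1$. Choose a lattice $\Lambda\subset V_{\Q_p}$ for which $\cG\to\mathrm{GL}(\Lambda)$ is a closed immersion, and let $\mathcal A$ be the resulting abelian scheme on $\sS_K$ \cite{Kis10}.

For $z\in\sS_K(\Fpb)$, the dual of the Dieudonn\'e module of $\mathcal A_z$ is isomorphic to $\Lambda\otimes\cO_L$, compatibly with tensors. Its Frobenius becomes $c_z\sigma$, where $c_z\in\cG(\cO_L)\sigma(\mu)(p)^{-1}\cG(\cO_L)$ for any $\mu\in\{\mu\}$ defined over $\cO_L$. The \emph{$F$-crystal} of $z$ is the $\cG(\cO_L)$-$\sigma$-conjugacy class of $c_z$. The Ekedahl--Oort stratum of $z$ is determined by this class modulo the first congruence subgroup on both sides \cite{Wor}. A leaf with Newton point $\nu$ has dimension $\sum_\alpha\max(0,\langle\alpha,\nu\rangle)$, summed over all absolute roots \cite{Kim}.

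\subsection{Standard leaves}

For a toral $\mu\in X_*(\cT)$, let $\nu_\mu$ be the average of its $\sigma$-orbit, and put
\[ d(\mu)=\sum_\alpha\max(0,\langle\alpha,\nu_\mu\rangle). \]
The Newton point of $C_\mu$ is $-\nu_\mu$, so its dimension is $d(\mu)$.

\begin{lem}\label{lem:standard}
(1) Every Ekedahl--Oort type and every class in $B(G_{\Q_p},X)$ is represented by $\sigma(\mu)(p)^{-1}$ for some toral $\mu$.

(2) Whether a toral $\mu$ is defined over $\Q_{p^n}$ depends only on $n$ and on the $F$-crystal $\sigma(\mu)(p)^{-1}$.
\end{lem}

\noindent\textsc{Proof.}
(1) Let $\cT_0$ be a maximal torus of a Borel subgroup of $\cG$. By \cite[Thm.~1.1]{Vie}, every Ekedahl--Oort type has a representative $\chi(p)\dot w$, where $\chi\in X_*(\cT_0)$ and $\dot w\in\cG(\cO_L)$ normalizes $\cT_0$. The same holds for every class in $B(G_{\Q_p},X)$ by \cite{Nie}. (For these classes the assertion is also the group-theoretic part of Lee's theorem \cite[Prop.~4.2.4]{Lee}.)

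By Lang's theorem, $\dot w=y^{-1}\sigma(y)$ with $y\in\cG(\cO_L)$. The torus ${}^y\cT_0$ is $\sigma$-stable, so it descends to $\Z_p$. We have $y\chi(p)\dot w\,\sigma(y)^{-1}=({}^y\chi)(p)$, so we take $\mu=-\sigma^{-1}({}^y\chi)$.

(2) Put $c=\sigma(\mu)(p)^{-1}$ and $\lambda=\mu+\sigma\mu+\dots+\sigma^{n-1}\mu$. Then $c\,\sigma(c)\cdots\sigma^{n-1}(c)=\sigma(\lambda)(p)^{-1}$. For a Euclidean norm invariant under $\Omega$ and $\sigma$, both $\|\lambda\|$ and $\|\nu_\mu\|$ are therefore invariants of the crystal. The average of the $\sigma$-orbit of $\lambda$ is $n\nu_\mu$. Hence $\|\lambda\|=n\|\nu_\mu\|$ if and only if $\sigma\lambda=\lambda$, that is, $\sigma^n\mu=\mu$. \qed

\subsection{Special points and the reciprocity law}\label{ss:types}

Now let $(G,X)$ be arbitrary. A \emph{special point} of $\Sh_K(\Qb_p)$ is a point $\iota(x)$, where $x=[h,g]\in\Sh_K(\Qb)$ is special and $\iota:\Qb\to\Qb_p$ agrees with $\iota_p$ on $E$. Galois conjugates over $E$ of special points are special, which is clear for Hodge type and follows from \cite{Mil} in general. So this is the usual notion. We say that $\iota(x)$ \emph{has type} $\mu$ if $g_p^{-1}\iota(\mu_h)g_p$ is $K_p$-conjugate to $\mu$.

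We use two facts from \cite[2.1, 2.2, 2.6]{Del}. The signs in them will not matter.

\subsubsection{}\label{rec1}
Suppose that $\iota(\mu_h)$ is defined over $\Q_q$. An element of the Weil group of $\Q_q$ with image $a\in\Q_q^\times$ sends $\iota[h,g]$ to $\iota[h,\mathrm{Nm}_{\Q_q/\Q_p}(\iota\mu_h(a))^{\pm1}g]$.

\subsubsection{}\label{rec2}
The geometric components of $\Sh_K$ form the abelian group $G(\A_f)/G(\Q)_+G^{\rm sc}(\A_f)K$. Let $\mu$ be toral and defined over $\Q_q$, and put $\lambda=n\nu_\mu$. Then inertia acts trivially on this group, and the Frobenius of $\Q_q$ acts as translation by $\lambda(p)^{\pm1}$.

\section{The $F$-crystal of a special point}\label{sec:crystal}

In this section $(G,X)$ is of Hodge type and $p$ is odd and good.

\subsection{Breuil--Kisin--Fargues modules}

Put $A=W(\cO_{\C_p}^\flat)$ and $\tA=W(\C_p^\flat)$, with Frobenius $\varphi$ and Fontaine's map $\theta:A\to\cO_{\C_p}$. A bar denotes the reduction $A[1/p]\to L$. Its kernel is $W(\mathfrak m)[1/p]$, where $\mathfrak m$ is the maximal ideal of $\cO_{\C_p}^\flat$.

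The Witt vector affine Grassmannian is ind-proper \cite{Zhu,BS}, so $G(\tA[1/p])=G(A[1/p])\,\cG(\tA)$. Since $A[1/p]\cap\tA=A$, we may define
\[ \spz(yk)=\bar y\,\cG(\cO_L)\in G(L)/\cG(\cO_L)\qquad(y\in G(A[1/p]),\ k\in\cG(\tA)). \]

Let $\Lambda'$ be a lattice in a crystalline representation of an open subgroup of inertia. Its Breuil--Kisin module gives a free $A$-submodule $\MM(\Lambda')\subset\Lambda'\otimes\tA$, which spans $\Lambda'\otimes\tA$. This is a tensor functor, and it is unchanged on shrinking the subgroup \cite[\S4.4]{BMS}. If $\Lambda'$ is the Tate module of a $p$-divisible group, then $\MM(\Lambda')\otimes_A\cO_L$, with the Frobenius induced by $1\otimes\varphi$, is the dual Dieudonn\'e module of the special fibre. For points of $\sS_K$, this identification takes the \'etale tensors to the crystalline ones \cite[\S\S1.1, 1.3]{Kis17}.

\subsection{The formula}

Let $(T,\mu)$, $F$, $f$ and $r$ be as in the introduction. Let $\pi$ be a uniformizer of $F$, with $\pi=p$ if $F$ is unramified, and put $z=[\pi^\flat]$. The ring $\cO_F\otimes_{\Z_p}A$ is a product of $f$ factors, indexed by the embeddings of the residue field of $F$ into $\Fpb$. Let $\eta$ be $\pi\otimes1-1\otimes z$ in the factor of the inclusion, and $1$ in the others. Choose $\omega\in(\cO_F\otimes\tA)^\times$ with
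\[ \omega=\eta\,\varphi^{-1}(\omega). \]
It is unique up to $\cO_F^\times$. If we identify the Tate module of a Lubin--Tate group of $F$ with $\cO_F$, then
\begin{equation}\label{eq:LT}
\MM(\cO_F)=\omega^{-1}(\cO_F\otimes A),
\end{equation}
by the description of its Breuil--Kisin module in \cite[Prop.~2.2.1]{AGHMP}. Put
\[ b=\sigma(r(\bar\eta))^{-1},\qquad y(g)=\spz(r(\omega)g)\quad(g\in G(\Q_p)). \]

\begin{prop}\label{prop:formula}
A special point $\iota[h,g]$ with $\iota(\mu_h)=\mu$ has good reduction. Its $F$-crystal is the class of $y^{-1}b\,\sigma(y)$, where $y=y(g_p)$.
\end{prop}

\noindent\textsc{Proof.}
CM abelian varieties have potentially good reduction, and $\sS_K$ is finite over a Siegel moduli space. So the point extends. Its Tate module is $g_p\Lambda$, and an open subgroup of inertia acts on it through $r\circ\chi_F$, where $\chi_F$ is the Lubin--Tate character \cite{ST}.

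Every representation of $\Res_{F/\Q_p}\mathbb G_m$ is a direct summand of a sum of tensor constructions on the standard one. Hence \eqref{eq:LT} gives $\MM(g_p\Lambda)[1/p]=r(\omega)^{-1}(V\otimes A[1/p])$. Write $r(\omega)g_p\in\tilde y\,\cG(\tA)$ with $\tilde y\in G(A[1/p])$. Intersecting with $g_p\Lambda\otimes\tA$ gives
\[ \MM(g_p\Lambda)=r(\omega)^{-1}\tilde y\,(\Lambda\otimes A). \]
This trivialization respects tensors. In it, the Frobenius is $\tilde y^{-1}\varphi(r(\eta))^{-1}\varphi(\tilde y)\,\varphi$. Reducing to $L$ gives the result. \qed

\begin{lem}\label{lem:lattice}
Let $M\subset V\otimes L$ be a lattice stable under $r(\cO_F^\times)$.

(1) If $F$ is unramified, $M$ is the sum of its intersections with the weight spaces of $r$.

(2) If $F$ is unramified or $[F:\Q_p]<p-1$, then $M\otimes\tA$ is stable under $r((\cO_F\otimes\tA)^\times)$.
\end{lem}

\noindent\textsc{Proof.}
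(1) The weights are the characters $\prod_{i\in I}\sigma^i$, for subsets $I\subset\{0,\dots,f-1\}$. On the Teichm\"uller units they have exponents $\sum_{i\in I}p^i$. As $p>2$, these are distinct modulo $p^f-1$.

(2) The unramified case follows from (1). In the other case, choose a $\Z_p$-basis of $\cO_F$ that consists of a lift of a basis of the residue field together with elements of $\pi\cO_F$. In these coordinates $u\mapsto r(u)\in\End(V)$ is a polynomial of degree at most $[F:\Q_p]\le p-2$. Every $u$ with coordinates in $\{1,\dots,p-1\}$ is a unit. By Lagrange interpolation, the coefficients of the polynomial lie in the $\Z_p$-span of $r(\cO_F^\times)$. So they preserve $M$. \qed

\begin{cor}\label{cor:type}
(1) A special point of toral type $\mu$ reduces into $C_\mu$.

(2) A special point rational over $\Q_q$ has a toral type defined over $\Q_q$.
\end{cor}

\noindent\textsc{Proof.}
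(1) After conjugation we may take $g_p=1$. Then $r(\omega)\in\cG(\tA)$, so $y(1)=1$. Also $b=\sigma(\mu)(p)^{-1}$.

(2) The $\ell_0$-torsion of the abelian variety is rational over $\Q_q$. So all its endomorphisms are defined over $\Q_q$ \cite{Sil}, and it has good reduction there \cite{ST}. The cocharacter $\iota(\mu_h)$ is determined by the action of the endomorphisms on the Lie algebra, so $F\subset\Q_q$. The whole inertia group acts through $r\circ\chi_F$ \cite{ST}, so $r(\cO_F^\times)$ preserves $g_p\Lambda$.

By Lemma \ref{lem:lattice}(1), $g_p^{-1}rg_p$ extends to a homomorphism $\Res_{\cO_F/\Z_p}\mathbb G_m\to\cG$. Its centralizer is a reductive $\Z_p$-group. Any maximal torus of this centralizer is maximal in $\cG$ and contains the image. \qed

\subsection{An elementary recursion}

For a cocharacter $\chi$, let $P_\chi$ be the parabolic subgroup on whose Lie algebra $\chi$ has non-negative weights. Let $y\in G(L)$. The parabolic $y^{-1}P_\mu y$ extends over the ring of integers of $LF$, and so has a reduction. Choose a cocharacter $\chi\in\{\mu\}$ of $\cG_{\cO_L}$ such that $P_\chi$ has the same reduction, and put
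\[ N_\mu(y)=y\,\chi(p)^{-1}. \]
Since $\mu$ is minuscule, this is a well-defined operator on $G(L)/\cG(\cO_L)$. It commutes with $T(L)$.

\begin{lem}\label{lem:galois}
The point $y(g)$ is fixed by $r(\cO_F^\times)$ and by $\sigma^f$.
\end{lem}

\noindent\textsc{Proof.}
The map $\spz$ is equivariant for the Galois group and for $G(A[1/p])$. An element $\tau$ of the inertia group of $F$ acts on \eqref{eq:LT} by $\chi_F(\tau)\otimes\tau$, and it acts trivially on the Dieudonn\'e module. Hence $\tau(\omega)=\chi_F(\tau)u\,\omega$ for a unit $u\in\cO_F\otimes A$ with $\bar u=1$. It follows that $y(g)=\tau y(g)=r(\chi_F(\tau))y(g)$. The character $\chi_F$ maps inertia onto $\cO_F^\times$, which proves the first claim.

Next take $\tau\in\Gal(\Qb_p/F)$ fixing $\pi^\flat$ and inducing $\sigma^f$ on $\Fpb$. It fixes $\eta$, so $\tau(\omega)\in\cO_F^\times\omega$. The second claim now follows from the first. \qed

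\medskip
A similar Galois argument underlies the finiteness theorem of \cite{KLSS}.

\begin{thm}\label{thm:recursion}
If $F$ is unramified or $[F:\Q_p]<p-1$, then $y(g)=(b^{-1}\sigma N_\mu)^{jf}(g)$ for all large $j$.
\end{thm}

\noindent\textsc{Proof.}
Let $e$ be the ramification index of $F$, so that $e<p$. Put $x_i=r(\varphi^{1-i}\eta)$ and $t_n=r(\varphi^{-n}\omega)$. Then $r(\omega)=x_1\cdots x_nt_n$.

\smallskip\noindent\textbf{Step 1.} \emph{For every $n$, we have $\sigma^n\spz(x_1\cdots x_ng)=(b^{-1}\sigma N_\mu)^n(g)$.}

Let $\xi\in\cO_L[z]$ be the Eisenstein polynomial of $\pi$, scaled to have constant term $p$. Put
\[ \xi_i=\varphi^{1-i}\xi,\qquad\theta_i=\theta\varphi^{i-1},\qquad\mathfrak S_i=\cO_L[[\varphi^{1-i}z]]. \]
Then $\theta_i$ maps $\mathfrak S_i$ onto $\cO_{LF}$, with kernel $(\xi_i)$. We have $x_i\in T(A[1/p\xi_i])$. Over the completion of $A[1/p]$ at $\xi_i$, the element $x_i$ is $\mu(\xi_i)$ times an integral point of $T$.

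Choose cocharacters $\chi_i$ of $\cG_{\cO_L}$ with $\theta_i(\chi_i)\in\{\mu\}$. Define $h_0=g$ and
\[ h_i=h_{i-1}k_i\,\chi_i(\xi_i)^{-1}, \]
where $k_i\in\cG(\mathfrak S_i)$ is such that $\theta_i(h_{i-1}k_i)$ conjugates $\theta_i(P_{\chi_i})$ to $P_\mu$. Such a $k_i$ exists because the flag scheme is proper and $\cG$ is smooth.

As $\mu$ is minuscule, $x_ih_i$ has no pole at $\xi_i$. The $x_i$ commute, so induction gives $x_1\cdots x_nh_n\in G(A[1/p])$. Each $\xi_i$ is a unit of $\tA$, so $h_n\in g\,\cG(\tA)$. Therefore
\[ \spz(x_1\cdots x_ng)=\bar x_1\cdots\bar x_n\bar h_n,\qquad\bar x_i=\sigma^{-i}(b)^{-1}. \]

We claim that, for $i<n$, the element $\theta_n(\bar h_i^{-1}h_i)$ lies in $\cG(\cO_{LF})$ and is trivial modulo $\pi^{p^{n-i}-e}$. This is clear for $i=0$. For $i\ge1$ write
\[ \bar h_i^{-1}h_i=\chi_i(p)\big[\bar k_i^{-1}(\bar h_{i-1}^{-1}h_{i-1})k_i\big]\chi_i(p)^{-1}\cdot\chi_i(p/\xi_i). \]
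The map $\theta_n$ sends the variable of $\mathfrak S_i$ to $\pi^{p^{n-i}}$, and $p^{n-i+1}-e\ge p^{n-i}$. By induction, the bracket becomes trivial modulo $\pi^{p^{n-i}}$. Conjugation by the minuscule element $\chi_i(p)$ lowers this exponent by at most $e$. Finally, $\theta_n(\xi_i/p)\equiv1$ modulo $\pi^{p^{n-i}-e}$. This proves the claim.

Take $i=n-1$. Since $p-e\ge1$, conjugating $P_\mu$ by the inverse of $\theta_n(h_{n-1})$ or by the inverse of $\theta_n(\bar h_{n-1})=\sigma^{n-1}\bar h_{n-1}$ gives parabolics with the same reduction. Hence $\sigma^{n-1}\bar h_n=N_\mu(\sigma^{n-1}\bar h_{n-1})$, and so $\sigma^n\bar h_n=(\sigma N_\mu)^n(g)$. Step 1 follows because $N_\mu$ commutes with $T(L)$.

\smallskip\noindent\textbf{Step 2.} \emph{For large $n$, we have $\spz(x_1\cdots x_ng)=y(g)$.}

Let $M$ be the lattice $y(g)(\Lambda\otimes\cO_L)$. Then $r(\omega)g(\Lambda\otimes\tA)=u(M\otimes\tA)$ for some $u\in G(A[1/p])$ with $\bar u=1$. By Lemmas \ref{lem:galois} and \ref{lem:lattice}, $t_n$ stabilizes $M\otimes\tA$. So the lattice attached to $x_1\cdots x_ng$ is $M_n=t_n^{-1}ut_n(M\otimes\tA)$.

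Choose $s$ with $p^s(u^{\pm1}-1)\in\End(M)\otimes W(\mathfrak m)$. Modulo $p^{2s}$, the matrix $p^s(u-1)$ is divisible by $[\varpi]$ for some non-zero $\varpi\in\mathfrak m$. For large $n$, the entries of $[\varpi^{1/3}]t_n^{\pm1}$ lie in $A+p^{2s}\tA$. Hence
\[ t_n^{-1}ut_n\in1+p^{-s}\End(M)\otimes W(\mathfrak m)+p^s\End(M)\otimes\tA. \]
Also $M_n\supset p^sM\otimes\tA$. So every vector of $M$ is the reduction of a vector of $M_n\cap(V\otimes A[1/p])$. Thus the specialization of $M_n$ contains $M$. The two are equal because $\det u\in A^\times$.

The theorem follows from the two steps and the equality $\sigma^fy(g)=y(g)$. \qed

\section{Construction of special points with prescribed field of definition}

In this section $(G,X)$ is any Shimura datum, and $p$ may be $2$.

\subsection{Generic tori and mixing}

Fix a finite Galois extension $E'/\Q$ containing $E$, such that $G_{E'}$ is an inner form of a split group and all geometric components of $\Sh_K$ are defined over $E'$. Put $\Gamma'=\Gal(\Qb/E')$. Fix good primes that split completely in $E'$, one more in number than the conjugacy classes of $\Omega$. Given $p$, discard one of them so that $p$ does not remain, and call the rest \emph{auxiliary}.

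At an auxiliary prime $\ell$ the group $G$ is split. Fix embeddings $\Qb\to\Qb_\ell$. Choose maximal tori $\cT_\ell$ of the reductive models over $\Z_\ell$ whose Frobenius classes run through all conjugacy classes of $\Omega$.

\begin{lem}\label{lem:generic}
Let $T$ be a maximal $\Q$-torus of $G$ that is conjugate to $\cT_\ell$ over $\Q_\ell$ for each auxiliary $\ell$. Let $h\in X$ factor through $T_\R$. Then $\Gamma'$ acts on $X_*(T)$ through the whole group $\Omega$. For every $\mu'\in X_*(T_{\Q_p})\cap\{\mu\}$, the set of $\tau\in\Gamma'$ with $\iota_p\tau(\mu_h)=\mu'$ has Haar measure at least $1/|\Omega|$.
\end{lem}

\noindent\textsc{Proof.}
The image of $\Gamma'$ is a subgroup of $\Omega$ that meets every conjugacy class. By Jordan's lemma it is $\Omega$. The cocharacters $\mu'$ and $\iota_p(\mu_h)$ are $\Omega$-conjugate, so the set in question is a coset of the stabilizer of $\mu_h$. \qed

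\medskip
The analytic input is the following uniform bound. It combines property $(\tau)$ \cite{Clo} with the bounds of \cite{Oh} and \cite{CHH}; see \cite[\S3]{GMO} and \cite[\S4]{EMMV}. For a cocharacter $\kappa$, put $\|\kappa\|=\max_\alpha|\langle\alpha,\kappa\rangle|$.

\begin{thm}\label{thm:mixing}
Let $H$ be a simply connected, absolutely almost simple group over a number field $F'$. Give $Y=H(F')\backslash H(\A_{F'})$ its invariant probability measure. There are constants $\epsilon,C>0$ with the following property. Let $v\mid p$ be a place unramified over $\Q$, let $U\subset H(F'_v)$ be hyperspecial, and let $\kappa$ be a cocharacter of the corresponding reductive model. For $s\in U\kappa(p)U$ and real $U$-finite functions $\phi,\psi\in L^2(Y)$,
\[ \Big|\int_Y\phi(x)\psi(xs)\,dx-\int_Y\phi\int_Y\psi\Big|\le C\,p^{-\epsilon\|\kappa\|}\big(\dim\langle U\phi\rangle\dim\langle U\psi\rangle\big)^C\|\phi\|_2\|\psi\|_2. \]
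\end{thm}

\subsection{The construction}

Let $\mu\in X_*(\cT)$ be toral and defined over $\Q_q$. Put
\[ \lambda=n\nu_\mu=\mu+\sigma\mu+\dots+\sigma^{n-1}\mu. \]
Write $G^{\rm sc}=G_1\times G_0$, where $G_1$ is the product of the $\Q$-simple factors on which $\nu_\mu$ is non-trivial. Let $\cG_i$ and $\cT_i$ be the induced $\Z_p$-models of $G_i$ and of its maximal torus.

Fix an integer $N_1$, depending only on $G$, such that for all $p$, $\cT$ and $\mu$,
\begin{equation}\label{eq:N1}
\sigma^{N_1}\mu=\mu\qquad\text{and}\qquad N_1\nu_\mu\in X_*(Z(G)^0)\oplus X_*(\cT_1).
\end{equation}
It exists because the order of $\sigma$ on $X_*(\cT)$ is bounded in terms of the rank.

We will use that $\cG(\Z_p)=\cG^{\rm sc}(\Z_p)\cT(\Z_p)$, and likewise at other good primes. This follows from Lang's theorem, since $\cG^{\rm sc}\rtimes\cT\to\cG$ is surjective with a torus as kernel.

\begin{thm}\label{thm:construction}
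There are $n_0=n_0(G)$ and constants $q_0,c>0$ depending only on $(G,X,K)$ with the following property. Suppose that $n\ge n_0$, $q\ge q_0$, and that
\begin{itemize}
\item[$(*)$] some $\gamma_1\in G(\Q)_+$ centralizes $G_0$ and lies in $G_1(\A_f)\cdot K^p\cdot\lambda(p)\cT(\Z_p)$.
\end{itemize}
Then the neutral component of $\Sh_K$ contains a $\Q_q$-rational special point of type $\mu$.

If $G_0=1$, it contains at least $c\,q^{d(\mu)}$ such points. Each of them can be taken of the form $\iota[h,1]$, where $h$ factors through a maximal $\Q$-torus $T$ that contains a regular element $\gamma\in T(\Q)\cap K^p$, and $(T_{\Q_p},\iota\mu_h,\gamma)$ is $K_p$-conjugate to $(\cT_{\Q_p},\mu,t)$ for some $t\in\lambda(p)\cT(\Z_p)$.
\end{thm}

\noindent\textsc{Proof.}
Let $\epsilon_0$ be as in Lemma \ref{lem:A2}. Call an element $t$ of a local torus \emph{$\epsilon_0$-regular} if $|1-\alpha(t)|\ge\epsilon_0$ for all roots $\alpha$ of $G_1$. Put $m=2\lfloor\log_2(1/\epsilon_0)\rfloor+1$. Below, $C_1,C_2,\dots$ depend only on $G$, and $c_1,c_2,\dots>0$ depend only on $(G,X,K)$.

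\smallskip\noindent\textbf{Step 1. Local conditions.}
We choose an adelic element $a=y\gamma_1$ with $y\in G_1(\A)$, and a compact symmetric neighbourhood $B=\prod_vB_v$ of $1$ in $G_1(\A)$. Every $B_v$ is taken to be a product over the $\Q$-simple factors.

\emph{At $\infty$.} The map $G_1(\R)\to G_1^{\rm ad}(\R)^+$ is onto. So we may arrange that $a_\infty$ maps to a fixed regular element of a compact maximal torus of $G_1^{\rm ad}(\R)$. Take $B_\infty$ so small that the image of $B_\infty a_\infty B_\infty$ consists of regular elliptic elements.

\emph{At an auxiliary prime $\ell$.} By $(*)$, the coset $G_1(\Q_\ell)\gamma_1$ contains an element of $K_\ell$, which centralizes $G_0$. Write it as $y_1y_0t$, with $y_i\in\cG_i(\Z_\ell)$ and $t\in\cT_\ell(\Z_\ell)$. Since $y_0t$ centralizes $G_0$, the element $y_0$ lies in the torus. So the coset meets $\cT_\ell(\Z_\ell)$. By Lemma \ref{lem:A2} it contains an $\epsilon_0$-regular $a_\ell\in\cT_\ell(\Z_\ell)$. Let $B_\ell$ be the congruence subgroup of level $\ell^m$.

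\emph{At the other primes different from $p$.} Take for $a$ the components of the element of $K^p$ given by $(*)$. Let the $B_v$ be fixed compact open subgroups whose product maps into $K$, and which are hyperspecial at the good primes.

\emph{At $p$.} By $(*)$ there is $t_1=y_1\gamma_1\in\lambda(p)\cT(\Z_p)$ with $y_1\in G_1(\Q_p)$. Take $B_p=\cG_1(m)$, and
\[ a_p={}^k(ut_1),\qquad y_p=k\,u\,({}^{t_1}k)^{-1}y_1, \]
where $k\in\cG_1(\Z_p)$, $u\in\cT_1(\Z_p)$, and $ut_1$ is $\epsilon_0$-regular. Normalize the Haar measure at $p$ by $\vol\,\cG_1(\Z_p)=1$. By Lemma \ref{lem:A2}, the set $\mathcal R$ of the possible $y_p$ has volume at least $c_1q^{d(\mu)}$.

Give $Y=G_1(\Q)\backslash G_1(\A)$ total measure one, and let $B^p$ be the product of the $B_v$ for $v\ne p$. After shrinking $B_\infty$, independently of $p$, the set $B$ injects into $Y$. Moreover $\vol(B^p)\ge c_2$ and $\vol(B)\ge c_2p^{-C_1}$.

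\smallskip\noindent\textbf{Step 2. Rational elements.}
Put $B'={}^{\gamma_1}B$. Conjugation by $\gamma_1$ preserves $G_1(\Q)$ and the measure, so $B'$ also injects into $Y$ and has volume $\vol(B)$. Let $\phi$ and $\phi'$ be the indicator functions of the images of $B$ and $B'$, and put
\[ I=\int_Y\phi(x)\phi'(xy)\,dx=\sum_{\delta\in G_1(\Q)}\vol(B\cap\delta B'y^{-1}). \]
We claim that $I\ge\frac12\vol(B)^2$ if $n_0$ and $q_0$ are large enough. The integral is a product over the $\Q$-simple factors of $G_1$. So it suffices to treat one factor $G_1=\Res_{F'/\Q}H$, and to show that $I/\vol(B)^2$ is as close to $1$ as we wish.

Let $\kappa$ be $\lfloor n/N_1\rfloor$ times the $X_*(\cT_1)$-component of $N_1\nu_\mu$. Since $\mu$ is minuscule, $|\langle\alpha,\lambda-\kappa\rangle|<N_1$ for every root $\alpha$. Put $s={}^k\kappa(p)\in G_1(\Q_p)$ and $\psi(x)=\phi'(xs^{-1}y)$, so that $I=\int\phi(x)\psi(xs)\,dx$. The function $\psi$ is right invariant under the conjugate of $B_p$ by $s^{-1}a_p$. This conjugate contains $\cG_1(m+N_1)$.

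By the definition of $G_1$, there is a place $v\mid p$ of $F'$ with $\|\kappa_v\|\ge\lfloor n/N_1\rfloor$. Absorb the other components of $s$ into $\psi$ and apply Theorem \ref{thm:mixing} at $v$. This gives
\[ |I-\vol(B)^2|\le C_2\,p^{\,C_2-\epsilon\lfloor n/N_1\rfloor}\,\vol(B). \]
Together with $\vol(B)\ge c_2p^{-C_1}$, this proves the claim. The bound needed on $n$ depends only on $G$, while the bound on $q$ also involves $c_2$.

Let $D=B_py_pB'_p$. A non-zero term of $I$ has $\delta\in ByB'$, and it is at most
\[ \vol(B^p)\,\vol(B_p\cap{}^{a_p}B_p)=\vol(B^p)\,\vol(B_p)^2/\vol(D). \]
Hence $ByB'$ contains at least $\frac12\vol(B^p)\vol(D)$ rational points $\delta$. As $y_p$ varies in $\mathcal R$, the double cosets $D$ are disjoint or equal, and they cover $\mathcal R$. We obtain at least $c_3q^{d(\mu)}$ elements $\gamma=\delta\gamma_1\in G(\Q)$, each lying in $BaB$ for one of our choices of $a$. (If $G_1=1$, we simply take $\gamma=\gamma_1$.)

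Each such $\gamma$ lies in $K^p$ and is regular elliptic in $G_1^{\rm ad}(\R)$. By Lemma \ref{lem:A1}, it is $\cG_1(\Z_p)$-conjugate to an element of $\lambda(p)\cT(\Z_p)$ that is regular in $G_1$. At each auxiliary prime it is likewise conjugate into $\cT_\ell$.

\smallskip\noindent\textbf{Step 3. Special points.}
By weak approximation, choose a regular $\gamma_0\in G_0(\Q)$ whose centralizer in $G_0$ is compact over $\R$, is $\cG_0(\Z_p)$-conjugate to $\cT_0$, and is conjugate to the $G_0$-part of $\cT_\ell$ at each auxiliary prime. These are non-empty open conditions.

Let $T$ be the connected centralizer of $\gamma$ and $\gamma_0$ in $G$. It is a maximal torus containing $\gamma$. It is elliptic over $\R$, so there is $h\in X^+$ factoring through $T_\R$. For some $k'\in K_p$, we have $T_{\Q_p}={}^{k'}\cT_{\Q_p}$ and $\gamma\in{}^{k'}(\lambda(p)\cT(\Z_p))$.

By Lemma \ref{lem:generic} there is $\tau\in\Gamma'$ such that $\iota=\iota_p\tau$ satisfies $\iota(\mu_h)={}^{k'}\mu$. The point $\iota[h,1]$ has type $\mu$. It lies on the neutral component, because $\Gamma'$ fixes all components.

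We check with \ref{rec1} that it is rational over $\Q_q$. The units of $\Q_q$ act through ${}^{k'}\cT(\Z_p)\subset K_p$, hence trivially. Write $\gamma_p$ and $\gamma^p$ for the components of $\gamma$ at $p$ and away from $p$. Since $\gamma$ fixes $h$ and $\gamma^p\in K^p$, we have
\[ [h,{}^{k'}\lambda(p)^{\pm1}]=[h,\gamma_p^{\pm1}]=[h,(\gamma^p)^{\mp1}]=[h,1]. \]
So the Frobenius also fixes the point. This proves the first assertion.

\smallskip\noindent\textbf{Step 4. Counting.}
Suppose that $G_0=1$. We first show that the map $\gamma\mapsto[h,1]$ has fibres of bounded size. The point $h$ is the unique fixed point of $\gamma$ in $X^+$. It stays in a fixed compact set, on which $X^+\to\Sh_K(\C)$ has fibres of bounded size.

Next, $h$ determines $T$. The span of the Galois conjugates of $\mu_h$ in $X_*(T/Z(G))_\Q$ is stable under $\Omega$ and under the Galois group, and it projects non-trivially to each $\Q$-simple factor. So it is the whole space. Hence $T$ is the centralizer of the Mumford--Tate group of $h$.

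Given $T$, the valuation of $\gamma$ at $p$ is one of at most $|\Omega|$ conjugates of $\lambda$. Two elements $\gamma$ with the same valuation differ by a rational point of $T\cap G^{\rm der}$ that is bounded at every place. Such a point is torsion, and the number of rational torsion points is bounded in terms of $G$.

So we have a set of at least $c_4q^{d(\mu)}$ points $[h,1]\in\Sh_K(\Qb)$. Consider a $\Gamma'$-orbit meeting this set. By Lemma \ref{lem:generic}, at least a fraction $1/|\Omega|$ of its points are of the form $\tau[h,1]$ with $\tau$ as in Step 3. Summing over the orbits and applying $\iota_p$ finishes the proof. \qed

\section{Proofs of the main theorems}

Translation by $g\in G(\A_f)$ identifies the neutral component at level ${}^gK$ with a component at level $K$. It preserves good primes and types. Finitely many $g$, independent of $p$, account for all components. So in Theorems \ref{thmA} and \ref{thmB} we may restrict to the neutral component.

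\subsection{Proof of Theorem \ref{thmA}}

Put $S=Z(G)^0$, and let $h_S$ be the order of the finite group $S(\Q)\backslash S(\A_f)/(K\cap S(\A_f))$. Let $N$ be a multiple of $N_1h_S$ with $N\ge n_0$ and $2^N\ge q_0$, and take $n=N$.

By \eqref{eq:N1}, $\mu$ is defined over $\Q_q$, and $\lambda=h_S\lambda_S+\lambda_1$ with $\sigma$-invariant $\lambda_S\in X_*(S)$ and $\lambda_1\in X_*(\cT_1)$. There is $\gamma_1\in S(\Q)$ lying in $\lambda_S(p)^{h_S}(K\cap S(\A_f))$. It is central, and it satisfies $(*)$. Theorem \ref{thm:construction} now gives the first assertion. The second follows from Lemma \ref{lem:standard}(1) and Corollary \ref{cor:type}(1). \qed

\subsection{Proof of Theorem \ref{thmB}}

Assume (i). A component containing a $\Q_q$-point is defined over $\Q_q$. By Corollary \ref{cor:type}, $C=C_\mu$ for a toral $\mu$ defined over $\Q_q$. This gives (ii).

Assume (ii), and write $C=C_\mu$. By Lemma \ref{lem:standard}(2), $\mu$ is defined over $\Q_q$. Since $C$ is $\Q$-non-basic, $G_0=1$. By \ref{rec2}, $\lambda(p)\in G(\Q)_+G^{\rm sc}(\A_f)K$. As $K_p=\cG^{\rm sc}(\Z_p)\cT(\Z_p)$, this is condition $(*)$. Theorem \ref{thm:construction} and Corollary \ref{cor:type}(1) give at least $c\,q^{\dim C}$ special points of $Z(\Q_q)$ that reduce into $C$. In particular (i) holds.

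It remains to show that at most $|\Omega|$ of these points have a given reduction $z$. Let $x=\iota[h,1]$ be one of them, with $T$ and $\gamma$ as in Theorem \ref{thm:construction}. By the main theorem of complex multiplication, the Frobenius endomorphism of $\mathcal A_z$ lifts to an element $\gamma^*\in T(\Q)\cap K^p$ with the same valuation at $p$ as $\gamma$. Then $\gamma^*\gamma^{-1}\in T(\Q)\cap K$. This group is finite, hence trivial as $K$ is sufficiently small. So $\gamma^*=\gamma$.

The Frobenius endomorphism therefore acts on the isocrystal of $z$ as a regular semisimple element of $G(L)$, and it preserves the Hodge filtration of $x$. A regular semisimple element lies in at most $|\Omega|$ parabolic subgroups of a given type. Finally, the completion of $\sS_K$ at $z$ embeds in the deformation space of $\mathcal A_z[p^\infty]$ \cite[\S2.3]{Kis10}. So, by Grothendieck--Messing theory, a lift of $z$ to $\cO_L$ is determined by its Hodge filtration. \qed

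\subsection{Proof of Theorem \ref{thmC}}

By Proposition \ref{prop:formula} and Theorem \ref{thm:recursion}, we only have to show that the class attached to any triple $(T,\mu,g)$ occurs. This follows from Steps 1 and 2 in the proof of \cite[Thm.~4.1.1]{Lee}, and it can also be seen as follows.

By weak approximation in $G^{\rm sc}$, there is a maximal $\Q$-torus $T'$ that is elliptic over $\R$, is conjugate to $\cT_\ell$ at the auxiliary primes, and satisfies $T'_{\Q_p}={}^aT$ for some $a\in G(\Q_p)$. Let $h\in X$ factor through $T'_\R$. Lemma \ref{lem:generic} gives $\iota$ with $\iota(\mu_h)={}^a\mu$. The special point $\iota[h,ag]$ has the required $F$-crystal. \qed

\appendix
\section{Two lemmas on regular elements of $p$-adic groups}

Let $\cG$ be reductive over $\Z_p$ with maximal torus $\cT$. Let $\cG_1$ be a direct factor of $\cG^{\rm sc}$, with corresponding torus $\cT_1$ and set of roots $R$. The first lemma is a quantitative form of a lemma of Casselman \cite{Cas}.

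\begin{alem}\label{lem:A1}
Let $t\in\cT(\Q_p)$ satisfy $|1-\alpha(t)|\ge p^{-j}$ for all $\alpha\in R$, and let $m\ge2j+1$. Every element of $\cG_1(m)\,t\,\cG_1(m)$ is $\cG_1(\Z_p)$-conjugate to an element of $t\,\cT_1(m)$.
\end{alem}

\noindent\textsc{Proof.}
We show that, for $i\ge m$, an element of $\cG_1(i)\,t\,\cG_1(i)$ is $\cG_1(i-j)$-conjugate to an element of $\cG_1(i+1)\,t'\,\cG_1(i+1)$ with $t'\in t\,\cT_1(i)$. Such a $t'$ satisfies the same inequalities as $t$, so the lemma follows on passing to the limit.

Let $\mathcal U^+$, $\mathcal M$ and $\mathcal U^-$ be the subgroups of $\cG_1$ attached to the roots with $|\alpha(t)|<1$, $=1$ and $>1$ respectively, where $\mathcal M\supset\cT_1$. After conjugation by $\cG_1(i)$, our element is $tu^+xu^-$, with $u^\pm\in\mathcal U^\pm(i)$ and $x\in\mathcal M(i)$. Both ${}^tu^+$ and ${}^{t^{-1}}u^-$ lie in $\cG_1(i+1)$. Conjugating by $u^-$ therefore moves the element into $\cG_1(i+1)\,tx\,\cG_1(i+1)$.

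Write $\mathrm{Lie}\,\mathcal M=\mathrm{Lie}\,\cT_1\oplus\mathfrak r$, where $\mathfrak r$ is the sum of the root spaces. Since $2(i-j)\ge i+1$, the group $\mathcal M(i-j)/\mathcal M(i+1)$ is the corresponding quotient of the Lie algebra. Conjugating $tx$ by an element of class $Y$ adds $(\mathrm{Ad}\,t^{-1}-1)Y$ to the class of $x$. By hypothesis, $(\mathrm{Ad}\,t^{-1}-1)p^{i-j}\mathfrak r\supset p^i\mathfrak r$. So we can remove the $\mathfrak r$-component of $x$. \qed

\begin{alem}\label{lem:A2}
There is $\epsilon_0\in(0,1]$, depending only on the absolute root datum of $\cG$, with the following properties. Let $t_1\in\lambda(p)\cT(\Z_p)$, where $\lambda\in X_*(\cT)^\sigma$.

(1) The set $U$ of $u\in\cT_1(\Z_p)$ with $|1-\alpha(ut_1)|\ge\epsilon_0$ for all $\alpha\in R$ has at least half the measure of $\cT_1(\Z_p)$.

(2) If $\vol\,\cG_1(\Z_p)=1$, then
\[ \vol\{k\,u\,({}^{t_1}k)^{-1}:k\in\cG_1(\Z_p),\ u\in U\}\ \ge\ \frac{\epsilon_0^{|R|}}{2|\Omega|}\prod_{\alpha\in R}p^{\max(0,\langle\alpha,\lambda\rangle)}. \]
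\end{alem}

\noindent\textsc{Proof.}
(1) For each $\alpha$, the excluded set is empty or is a coset of the subgroup $U_\alpha=\{u:|1-\alpha(u)|<\epsilon_0\}$. It suffices to make the index of $U_\alpha$ at least $2|R|$.

The reduction of $U_\alpha$ lies in the common kernel of the Frobenius conjugates of $\alpha$. This is an $\F_p$-subgroup of $\cT_1$ of smaller dimension, with a bounded number of components. So the index is $\gg p$, which settles all large $p$. For each of the remaining primes there are finitely many conjugacy classes of tori, and $\alpha(\cT_1(\Z_p))$ is infinite. So it suffices to take $\epsilon_0$ small.

(2) Consider the map $(k,u)\mapsto k\,u\,({}^{t_1}k)^{-1}$ on $\cG_1(\Z_p)/\cT_1(\Z_p)\times U$. Since $ut_1$ is regular, its fibres have at most $|\Omega|$ elements. As in Weyl's integration formula, its Jacobian is $\prod_{\alpha\in R}|1-\alpha(ut_1)|$. Each factor is at least $\epsilon_0\max(1,|\alpha(t_1)|)$. The bound now follows from (1) and the equality $R=-R$. \qed

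\begin{thebibliography}{AGHM}

\bibitem[AGHM]{AGHMP} F.~Andreatta, E.~Goren, B.~Howard, K.~Madapusi Pera. Faltings heights of abelian varieties with complex multiplication. Ann. of Math. 187 (2018).

\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow, P.~Scholze. Integral $p$-adic Hodge theory. Publ. Math. IH\'ES 128 (2018).

\bibitem[BS]{BS} B.~Bhatt, P.~Scholze. Projectivity of the Witt vector affine Grassmannian. Invent. Math. 209 (2017).

\bibitem[Cas]{Cas} W.~Casselman. Characters and Jacquet modules. Math. Ann. 230 (1977).

\bibitem[Clo]{Clo} L.~Clozel. D\'emonstration de la conjecture $\tau$. Invent. Math. 151 (2003).

\bibitem[COU]{COU} L.~Clozel, H.~Oh, E.~Ullmo. Hecke operators and equidistribution of Hecke points. Invent. Math. 144 (2001).

\bibitem[CHH]{CHH} M.~Cowling, U.~Haagerup, R.~Howe. Almost $L^2$ matrix coefficients. J. Reine Angew. Math. 387 (1988).

\bibitem[Del]{Del} P.~Deligne. Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques. Proc. Sympos. Pure Math. 33, Part 2 (1979).

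\bibitem[EMMV]{EMMV} M.~Einsiedler, G.~Margulis, A.~Mohammadi, A.~Venkatesh. Effective equidistribution and property $(\tau)$. J. Amer. Math. Soc. 33 (2020).

\bibitem[GMO]{GMO} A.~Gorodnik, F.~Maucourant, H.~Oh. Manin's and Peyre's conjectures on rational points and adelic mixing. Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem[vHX]{vHX} P.~van Hoften, L.~Xiao Xiao. Monodromy and irreducibility of Igusa varieties. Amer. J. Math. 147 (2025).

\bibitem[Ito]{Ito} K.~Ito. On the supersingular reduction of K3 surfaces with complex multiplication. arXiv:1710.00225.

\bibitem[Kim]{Kim} W.~Kim. On central leaves of Hodge-type Shimura varieties with parahoric level structure. Math. Z. 291 (2019).

\bibitem[Kis10]{Kis10} M.~Kisin. Integral models for Shimura varieties of abelian type. J. Amer. Math. Soc. 23 (2010).

\bibitem[Kis17]{Kis17} M.~Kisin. Mod $p$ points on Shimura varieties of abelian type. J. Amer. Math. Soc. 30 (2017).

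\bibitem[KLSS]{KLSS} M.~Kisin, Y.~H.~J.~Lam, A.~N.~Shankar, P.~Srinivasan. Finiteness of reductions of Hecke orbits. arXiv:2109.05147.

\bibitem[KMS]{KMPS} M.~Kisin, K.~Madapusi Pera, S.~W.~Shin. Honda--Tate theory for Shimura varieties. Duke Math. J. 171 (2022).

\bibitem[KS]{KS} A.~Kret, S.~W.~Shin. $H^0$ of Igusa varieties via automorphic forms. J. \'Ec. polytech. Math. 10 (2023).

\bibitem[Laf]{Laf} G.~Laffaille. Groupes $p$-divisibles et modules filtr\'es: le cas peu ramifi\'e. Bull. Soc. Math. France 108 (1980).

\bibitem[Lee]{Lee} D.~U.~Lee. Non-emptiness of Newton strata of Shimura varieties of Hodge type. Algebra Number Theory 12 (2018). Numbering refers to arXiv:1603.04563 (March 2016).

\bibitem[MY]{MY} K.~Madapusi, A.~Youcis. On canonicity for integral models of Shimura varieties with hyperspecial level. arXiv:2604.06442.

\bibitem[Mil]{Mil} J.~S.~Milne. The action of an automorphism of $\C$ on a Shimura variety and its special points. Progr. Math. 35, Birkh\"auser, 1983.

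\bibitem[Nie]{Nie} S.~Nie. Fundamental elements of an affine Weyl group. Math. Ann. 362 (2015).

\bibitem[Oh]{Oh} H.~Oh. Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants. Duke Math. J. 113 (2002).

\bibitem[PR]{PR} G.~Prasad, A.~Rapinchuk. Existence of irreducible $\R$-regular elements in Zariski-dense subgroups. Math. Res. Lett. 10 (2003).

\bibitem[ST]{ST} J.-P.~Serre, J.~Tate. Good reduction of abelian varieties. Ann. of Math. 88 (1968).

\bibitem[Sil]{Sil} A.~Silverberg. Fields of definition for homomorphisms of abelian varieties. J. Pure Appl. Algebra 77 (1992).

\bibitem[Vie]{Vie} E.~Viehmann. Truncations of level 1 of elements in the loop group of a reductive group. Ann. of Math. 179 (2014).

\bibitem[Wor]{Wor} D.~Wortmann. The $\mu$-ordinary locus for Shimura varieties of Hodge type. arXiv:1310.6444.

\bibitem[Zho]{Zhou} R.~Zhou. Mod $p$ isogeny classes on Shimura varieties with parahoric level structure. Duke Math. J. 169 (2020).

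\bibitem[Zhu]{Zhu} X.~Zhu. Affine Grassmannians and the geometric Satake in mixed characteristic. Ann. of Math. 185 (2017).

\end{thebibliography}
\end{document}
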